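\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Stable irrationality of the versal deformation\\ of a toric cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an obstruction to the decomposition of the diagonal of the generic
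fibre of a family of cubic fourfolds. It is carried by the divisor class
group of a singular fibre, on which a decomposition would induce a product
congruent to the Frobenius modulo $2$. We deduce that the generic fibre of
the versal deformation of $x_1x_2x_3=y_1y_2y_3$ is not stably rational over
the field of formal power series, although the relevant zero-cycle
vanishes on a henselian neighbourhood of the generic point of the special fibre.
\end{abstract}

\noindent{\bf Keywords.} Chow groups; decomposition of the diagonal; families
of cubic hypersurfaces; variety of lines; divisor class group; stable rationality.

\noindent{\bf MSC.} 14C25; 14E08; 14C20; 14D06; 14J35.

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected variety over a
field $K$, with a rational point $x$. The generic point of $X$ defines a
$K(X)$-point $\delta$, hence a class
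$$\delta-x\in CH_0(X_{K(X)}).$$
This class is zero if and only if $X$ is universally $CH_0$-trivial, that
is, admits an integral decomposition of the diagonal. This is the case
when $X$ is stably rational or retract rational, and it forces all
unramified cohomology of $X$ to be constant over every overfield (see
\cite{ACTP17, CTP16}).

The specialization method \cite{Vo15, CTP16} now shows that this class is
nonzero for very general complex hypersurfaces of degree at least $4$, in
every positive dimension \cite{Ho26, BBPZ26}. Cubics have resisted it, a basic
difficulty being that an irreducible cubic with a double point is rational.
Their third unramified cohomology also tends to vanish: it does so for
cubic threefolds over the function field of a complex curve, by
Colliot-Th\'el\`ene and Pirutka \cite{CTP18}, and it is universally constant
for complex cubic fourfolds, by Voisin \cite{Vo15} (see also
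\cite{ACTP17}). Special smooth cubics can be universally $CH_0$-trivial
\cite{Vo17}, and even stably rational \cite{TZ26}.

Engel, de Gaay Fortman and Schreieder \cite{EGFS25} have proved that a very
general cubic threefold has no decomposition of the diagonal. Their argument
has two parts. One is a parity obstruction attached to a degeneration in
several parameters, and governed by the nonplanar graphs $K_5$ and
$K_{3,3}$. The other shows that this obstruction survives ramified base
change. Both parts concern curves on the intermediate Jacobian, which
has no counterpart for a cubic fourfold.

We construct here an analogue of the first part in dimension $4$. The
degeneration is to the toric cubic
$$X_0:\quad f_0=x_1x_2x_3-y_1y_2y_3=0\quad\text{in }\PP^5_\C ,$$
whose singular locus consists of nine lines forming the graph $K_{3,3}$.

\begin{theo}\label{thmformal}
Let $\mathcal M$ be the set of the $24$ monomials $x_i^ay_j^{3-a}$, with
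$1\leq i,j\leq3$ and $0\leq a\leq 3$. Let $R=\C[[t_\mu,\ \mu\in\mathcal M]]$,
let $K$ be its field of fractions, and let $\cX_R\subset\PP^5_R$ be defined by
$$f_0+\sum_{\mu\in\mathcal M}t_\mu\,\mu=0 .$$
The generic fibre $X/K$ is a smooth cubic fourfold containing a $K$-line.
\begin{itemize}
\item[\rm (i)] For $x\in X(K)$, the class $\delta-x$ has order $2$. Over $K$,
and over every extension of $K$ of odd degree, $X$ is neither stably
rational nor retract rational.
\item[\rm (ii)] Let $L$ be the field of fractions of the henselization of
$\cX_R$ at the generic point of $X_0$. There is a point $x\in X(K)$ such
that $\delta-x$ vanishes in $CH_0(X_L)$.
\end{itemize}
\end{theo}

\emph{We do not prove that the obstruction survives ramified base change.}
The theorem therefore falls short of the stable irrationality of the very
general complex cubic fourfold, which remains open. It does show that a
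decomposition of the diagonal for the very general cubic, if there is one,
cannot be chosen meromorphically, or even formally, in the coefficients
near $f_0$.

That the generic cubic has no decomposition of the diagonal over the field
of rational functions in its coefficients is due to Chatzistamatiou and
Levine \cite{CL17}. The point of Theorem~\ref{thmformal} is that the base is
strictly henselian and that the special fibre is rational. There is no Galois
action on the special fibre to exploit, and by (ii) the class cannot be
detected by specializing it to that fibre.

Statement (i) comes from a result on correspondences. For a smooth cubic
fourfold $X$, let $F$ be the variety of lines and $V\subset X\times F$ the
incidence variety. Over $\C$, the correspondence $V$ induces an isomorphism
$H^4(X,\Z)_{prim}\simeq H^2(F,\Z)_{prim}$ \cite{BD85}. A class $\xi\in
CH_3(F\times X)$ induces a map $H^2(F)\to H^4(X)$. We say that $\xi$ has
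\emph{multiplier} $m\in\Z$ if $\xi_*V_*$ is multiplication by $m$ on
$H^4(X,\Q)_{prim}$, modulo $\Q h^2$, where $h$ is the hyperplane class. On the
generic fibre of a family, we mean that this holds for the restriction to
a very general complex fibre. Let $\A$ denote the affine space of cubic
forms in six variables.

\begin{theo}\label{thmfamily}
Let $B\to\A$ be a smooth morphism, with $B$ a connected complex variety,
whose image contains $f_0$. Let $X$ be the cubic fourfold over $K=\C(B)$
which it defines. Then:
\begin{itemize}
\item[\rm (i)] no class $\xi\in CH_3(F\times_KX)$ has odd multiplier;
\item[\rm (ii)] no odd multiple of $\delta$ lies in the image of
$CH_0(X)\to CH_0(X_{K(X)})$.
\end{itemize}
\end{theo}

The obstruction is modelled on a classical one: the geometric Picard group
of a retract rational variety is a direct summand of a permutation module
(see \cite{Ma74, CTS87}). Here the Galois action is replaced by specialization
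among the singular fibres. In Section~\ref{sdiv} we map the class
group of $X_0$ to the ring of integer-valued functions on the set of components of
its scheme of lines. In Section~\ref{scorr} we show that a correspondence
$\xi$ gives a map in the other direction. It transports the multiplication
of functions, and with it the congruence $n^2\equiv n\pmod 2$, to the class
group. Compatibility with the nearby cubics that contain two
$3$-spaces then forces the multiplier to be even. The theorems are proved in
Section~\ref{sproofs}. The passage from (i) to (ii) in
Theorem~\ref{thmfamily} follows Voisin \cite{Vo17} and Shen \cite{Sh19}.

\section{Divisor classes and lines}\label{sdiv}

\subsection{On the toric cubic}

The Jacobian ideal of $f_0$ is generated by the $x_ix_k$ and the $y_jy_l$
with $i\neq k$ and $j\neq l$. The singular locus of $X_0$ is thus the union
of the nine lines $L_{kl}$, where $L_{kl}$ is defined by the vanishing of all
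coordinates other than $x_k$ and $y_l$. All singular points have
multiplicity $2$, and $X_0$ is normal.

The open set where all coordinates are nonzero is a torus. Its complement is
the union of the nine linear spaces
$$D_{ij}=\{x_i=y_j=0\}\simeq\PP^3 .$$
We have $\operatorname{div}(x_i)=\sum_jD_{ij}$ and
$\operatorname{div}(y_j)=\sum_iD_{ij}$, and the ratios of the coordinates
generate the character group of the torus. Hence the group
$$\Lambda=\Cl(X_0)/\Z h$$
is generated by the images $e_{ij}$ of the $D_{ij}$, subject only to the
vanishing of the row sums and of the column sums. It is free with basis
$e_{11},e_{12},e_{21},e_{22}$, and
\begin{equation}\label{frame}
e_{33}=e_{11}+e_{12}+e_{21}+e_{22}.
\end{equation}
We write $\bar a$ for the image in $\Lambda$ of $a\in\Cl(X_0)$. We call the
$D_{ij}$ the \emph{boundary divisors}. After permuting the $x_i$ and the
$y_j$, any two of them may be assumed to have indices in $\{1,2\}^2$. In
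particular, two distinct boundary divisors have linearly independent images
in $\Lambda$.

\begin{lem}\label{cartier}
Let $\Sigma$ be a set of at most two boundary divisors, possibly empty. If
$a\in\Cl(X_0)$ is Cartier outside their union, then
$\bar a\in\sum_{D\in\Sigma}\Z\bar D$.
\end{lem}

\begin{proof}
We may assume that the members of $\Sigma$ have indices in $\{1,2\}^2$. Write
$a=nh+\sum_{i,j\leq2}n_{ij}D_{ij}$. The line $L_{kl}$ lies in $D_{ij}$ exactly
when $k\neq i$ and $l\neq j$. So, for $i,j\leq2$, the divisor $D_{ij}$ is the
only one of the four that contains $L_{3-i,3-j}$. At the generic point of this
line, $X_0$ is the vertex of a split quadric cone of dimension $3$. The local
class group is $\Z$, generated by $D_{ij}$. If $D_{ij}\notin\Sigma$, then $a$
is Cartier at that point, so $n_{ij}=0$.
\end{proof}

\begin{lem}\label{inject}
The cycle map $\Lambda\to H_6(X_0,\Q)/\Q h$ is injective.
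\end{lem}

\begin{proof}
For $\sigma\in\mathfrak S_3$, the plane $x_i=y_{\sigma(i)}$, $i=1,2,3$, lies in
$X_0$ and contains only three of its singular points. A general line
$\ell_\sigma$ in this plane lies in the smooth locus, and
$\ell_\sigma\cdot D_{ij}$ is $1$ if $j=\sigma(i)$ and $0$ otherwise. The dual of
$\Cl(X_0)\otimes\Q$ is the space of $3\times3$ matrices whose row and column
sums are all equal, and it is spanned by the permutation matrices. Thus
$\Cl(X_0)\otimes\Q$ injects into $H^2(X_0^{sm},\Q)$. This map factors through
$H_6(X_0,\Q)$, and $\Lambda$ is torsion free.
\end{proof}

\subsection{Construction in families}\label{sfamily}

Fix a smooth morphism $B\to\A$, with $B$ connected, and a point $o\in B(\C)$
above $f_0$. After shrinking $B$ around $o$, we assume that every fibre has
singular locus of dimension at most $1$ and has no triple point. Let
$$f:\cX\to B,\qquad g:\cF\to B,\qquad \cV\subset\cX\times_B\cF$$
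be the family of cubics, the relative scheme of lines and the incidence
correspondence, with projections $p:\cV\to\cF$ and $q:\cV\to\cX$. The
varieties $\cX$ and $\cF$ are smooth of dimension $\dim B+4$. Indeed the
corresponding schemes over $\A$ are vector bundles over $\PP^5$ and over the
Grassmannian of lines.

Let $\cF^\circ\subset\cF$ be the open set of lines contained in the smooth
locus of their cubic.

\begin{lem}\label{lines}
The morphism $\cF^\circ\to B$ is smooth of relative dimension $4$. For each
$b\in B(\C)$, the complement of $F_b^\circ$ in the fibre $F_b$ has dimension at most $3$.
\end{lem}

\begin{proof}
The normal bundle of a line in the smooth locus is a subbundle of
$\cO(1)^4$ of rank $3$ and degree $1$. Its summands have degree at least $-1$,
so that $h^1=0$ and $h^0=4$. This gives the first assertion. Near a double
point, write the equation of $X_b$ as $z_0Q+C$. The lines through that point
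are parametrized by $\{Q=C=0\}\subset\PP^4$. This is a surface, since
$Q\neq0$ and $X_b$ is irreducible. The second assertion follows.
\end{proof}

Write $F_0$ for the fibre over $o$. By the lemma,
$$CH_4(F_0)=H^0(F_0^\circ,\Z)$$
is the \emph{ring} of locally constant integer-valued functions on the smooth
variety $F_0^\circ$. We define
$$\iota:\Cl(X_0)\to CH_4(F_0),\qquad \iota(a)(\ell)=\deg(a|_\ell).$$
This makes sense because $a$ is Cartier along a line $\ell\in F_0^\circ$. Note
that $\iota(h)=1$.

The map $\iota$ is the action $p_*q^!$ of $\cV$ on the fibre over $o$, where
$q^!$ is the refined Gysin map of the morphism $q$ between smooth varieties
\cite[\S 6.6]{Fu98}. It suffices to check this over $F_0^\circ$. There $q$ takes
values in $X_0^{sm}$, where $a$ is the first Chern class of a line bundle, and
$q^![X_0]$ is the class of the fibre of $\cV$ by flatness over $B$.

\section{Correspondences and the special fibre}\label{scorr}

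We keep the notation of \S\ref{sfamily}. Let $\xi$ be a cycle of dimension
$\dim B+3$ on $\cF\times_B\cX$, whose generic fibre has multiplier $m$.

\subsection{Action on divisor classes}

Let $T\subset B$ be a smooth connected closed subvariety through $o$. Since
$\cF$ is smooth, refined intersection along its diagonal defines a map
$$\xi_T:CH_{\dim T+4}(\cF_T)\to CH_{\dim T+3}(\cX_T),\qquad
\alpha\mapsto pr_{\cX*}\,\Delta_{\cF}^!(\alpha\times\xi).$$
No flatness of $\xi$ over $B$ is needed. For $T=\{o\}$ we obtain
$$\rho:CH_4(F_0)\to\Cl(X_0).$$
Let $i:\{o\}\to T$ be the inclusion. Refined Gysin maps commute with each other
and with proper push-forward \cite[Theorems 6.2 and 6.4]{Fu98}, so
\begin{equation}\label{special}
\rho\circ i^!=i^!\circ\xi_T .
\end{equation}

\begin{lem}\label{support}
Let $\Sigma$ be a set of at most two boundary divisors, possibly empty. Let
$\varphi\in CH_4(F_0)$ be a polynomial with integer coefficients in the
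functions $\iota(D)$, $D\in\Sigma$. Then
$$\overline{\rho(\varphi)}\in\sum_{D\in\Sigma}\Z\bar D .$$
\end{lem}

\begin{proof}
Let $W\subset\PP^5$ be the union of the members of $\Sigma$, and let
$\A_W\subset\A$ be the linear space of cubic forms vanishing on $W$. Let $T$ be
the connected component through $o$ of the inverse image of $\A_W$ in $B$. It
is smooth over $\A_W$.

For $D\in\Sigma$, the Weil divisor $D\times T\subset\cX_T$ is Cartier where
$\cX_T\to T$ is smooth. Its degree on lines is a locally constant function
on the smooth variety $\cF_T^\circ$, and this function extends $\iota(D)$. Hence
$\varphi$ extends to a locally constant function on $\cF_T^\circ$. Taking
closures of the connected components, with the values of this function as
multiplicities, we get a class $\alpha\in CH_{\dim T+4}(\cF_T)$. By
Lemma~\ref{lines} we have $i^!\alpha=\varphi$. Thus
$\rho(\varphi)=i^!\xi_T(\alpha)$ by (\ref{special}).

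The linear system $\A_W$ has no base point outside $W$. Its universal
hypersurface is therefore a vector bundle over $\PP^5\setminus W$, and
$\cX_T\setminus(W\times T)$ is smooth. On this open set the Weil divisor class
$\xi_T(\alpha)$ is Cartier. As $\cX_T\to T$ is flat, $\rho(\varphi)$ is Cartier
on $X_0\setminus W$. We conclude by Lemma~\ref{cartier}.
\end{proof}

To compute $\rho\circ\iota$, we have to relate the divisor classes of $X_0$ to
the middle cohomology of the smooth fibres. The following statement is well
known; we include its short proof. Put $d=\dim\cX$.

\begin{lem}\label{ic}
There is a decomposition
$$Rf_*\Q\simeq\cK\oplus\bigoplus_{r=0}^4\Q_B[-2r],$$
where the constant summands are given by the powers of $h$, and $\cK[d]$ is the
intersection complex on $B$ of the local system $H^4(X_b,\Q)_{prim}$ of the smooth
fibres.
\end{lem}

\begin{proof}
The powers of $h$ define a map $\bigoplus_r\Q_B[-2r]\to Rf_*\Q$. Since $\cX$ is
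smooth, Verdier duality gives a map in the opposite direction. The composite
is multiplication by $3$ on stalks. We obtain the decomposition, with $\cK[d]$
self-dual. The stalk of $\mathcal H^k(\cK)$ at $b$ is the cokernel of
$H^k(\PP^5,\Q)\to H^k(X_b,\Q)$.

This cokernel vanishes for $k<4$, by the Lefschetz theorem, and for
$k>5+\dim\operatorname{Sing}X_b$, by Kato's theorem \cite[Theorem 5.2.11]{Di92}.
Hence only the degrees $4,5,6$ occur, and $\mathcal H^6(\cK)$ is supported on
the locus of cubics with nonisolated singularities. That locus has codimension
at least $3$. Indeed the variety of pairs formed by a cubic and one of its
singular points is irreducible of dimension $\dim\A-1$ and generically finite
over its image in $\A$, so the union of its positive-dimensional fibres has
dimension at most $\dim\A-2$.

Outside a closed set of codimension $2$, the cubic $X_b$ is smooth or has a
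single node. A node of even dimension is a rational homology manifold, so
$H^5(X_b,\Q)$ is dual to $H^3(X_b,\Q)=0$. Thus, for $j\geq1$, the support of
$\mathcal H^{4+j}(\cK)$ has codimension greater than $j$. These support
conditions and their duals characterize the intersection complex.
\end{proof}

\begin{prop}\label{retract}
For every $a\in\Cl(X_0)$ we have $\overline{\rho(\iota(a))}=m\bar a$.
\end{prop}

\begin{proof}
For varieties smooth over $\C$ and proper over $B$, a Borel--Moore homology
class on the fibre product defines a morphism between the shifted direct images
of the constant sheaves. On the costalks at a point of $B$, which compute the
homology of the fibres, this morphism is the action of the class by convolution
(\cite[\S 8.6]{CG97}; see also \cite{CH00}). For an algebraic cycle, this action is
compatible with the one on Chow groups \cite[\S 19.2]{Fu98}. The cycles $\cV$
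and $\xi$ thus define
$$u:Rf_*\Q\to Rg_*\Q[-2]\to Rf_*\Q ,$$
and the endomorphism of $H_6(X_0,\Q)$ induced by $u$ is compatible with
$\rho\circ\iota$.

By the definition of the multiplier, the component $\cK\to\cK$ of $u$ is
multiplication by $m$ over a dense open set. An endomorphism of an intersection
complex is determined by such a restriction, so this component equals $m$ on
all of $B$. The constant summands contribute $\Q h$ to $H_6(X_0,\Q)$. This line is
stable under $u$: Lemma~\ref{support}, with $\Sigma$ empty, gives
$\rho(\iota(h))=\rho(1)\in\Z h$. Therefore $u$ acts as $m$ on
$H_6(X_0,\Q)/\Q h$, and we conclude by Lemma~\ref{inject}.
\end{proof}

\subsection{A product on the class group}

Define a symmetric bilinear map
$$\Cl(X_0)\times\Cl(X_0)\to\Lambda,\qquad
a*b=\overline{\rho\big(\iota(a)\,\iota(b)\big)} .$$
It has the following properties:
\begin{align}
h*a&=m\bar a &&\text{for all }a;\label{P1}\\
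a*a&\equiv m\bar a\pmod{2\Lambda} &&\text{for all }a;\label{P2}\\
D*D'&\in\Z\bar D+\Z\bar D' &&\text{for boundary divisors $D,D'$, equal or not.}\label{P3}
\end{align}
Property (\ref{P1}) is Proposition~\ref{retract}, since $\iota(h)=1$. Property
(\ref{P2}) follows from the same proposition, because the function
$\iota(a)^2-\iota(a)$ takes even values. Property (\ref{P3}) is
Lemma~\ref{support}.

\begin{prop}\label{even}
The integer $m$ is even.
\end{prop}

\begin{proof}
By (\ref{P1}) and (\ref{P3}), the map $a\mapsto D_{11}*a$ sends both $h$ and
$D_{11}$ into $\Z e_{11}$. It induces an endomorphism of $\Lambda/\Z e_{11}$. By
(\ref{P3}), the images of $e_{12},e_{21},e_{22},e_{33}$ are eigenvectors. The
first three form a basis, and the fourth is their sum by (\ref{frame}). So this
endomorphism is multiplication by an integer $\lambda_{11}$. By symmetry we
obtain an integer $\lambda_{ij}$ for each boundary divisor. Reducing (\ref{P3})
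modulo $e_{ij}$, and then modulo $e_{kl}$, gives
\begin{equation}\label{product}
D_{ij}*D_{kl}=\lambda_{ij}e_{kl}+\lambda_{kl}e_{ij}\qquad\text{for }(i,j)\neq(k,l).
\end{equation}

We compute $D_{11}*h=me_{11}$ in two ways. Writing $h=D_{21}+D_{22}+D_{23}$ and
using (\ref{product}), we find $\lambda_{21}+\lambda_{22}+\lambda_{23}=m$. By
symmetry every row of the matrix $(\lambda_{ij})$ has sum $m$. Writing
$h=D_{11}+D_{12}+D_{13}$ and using $e_{12}+e_{13}=-e_{11}$, we find
$$me_{11}=D_{11}*D_{11}+(\lambda_{12}+\lambda_{13}-\lambda_{11})e_{11}
=D_{11}*D_{11}+(m-2\lambda_{11})e_{11}.$$
Hence $D_{11}*D_{11}=2\lambda_{11}e_{11}$. By (\ref{P2}), $me_{11}\in2\Lambda$.
As $e_{11}$ is part of a basis of $\Lambda$, the integer $m$ is even.
\end{proof}

\section{Proof of Theorems \ref{thmformal} and \ref{thmfamily}}\label{sproofs}

We use the following theorem of Shen \cite[Theorem 1.7]{Sh19}: if a smooth cubic
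hypersurface $X$ of dimension at least $3$ over a field $K$ carries a $1$-cycle
of degree $1$, then for every field extension $E/K$ the incidence correspondence
induces a surjection $CH_0(F_E)\to CH_1(X_E)$.

\begin{proof}[Proof of Theorem \ref{thmfamily}]
For (i), shrink $B$ as in \S\ref{sfamily}, take the closure in
$\cF\times_B\cX$ of a cycle representing $\xi$, and apply Proposition~\ref{even}.

Let us prove (ii). Suppose that $m\delta$ comes from a zero-cycle $z$ on $X$.
This remains true when $B$ is replaced by a connected \'etale neighbourhood of
$o$. As $\cF^\circ\to B$ is smooth and $F_0^\circ$ is not empty, we may assume
that $X$ contains a $K$-line. The localization sequence gives
$$m\Delta_X=z\times X+\Gamma\quad\text{in }CH_4(X\times X),$$
with $\Gamma$ supported on $X\times Y$ for some divisor $Y\subset X$. Above the
generic point of a component $Y_i$ of $Y$, the cycle $\Gamma$ defines an element of
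$CH_1(X_{K(Y_i)})$. By Shen's theorem this element comes from a zero-cycle on
$F_{K(Y_i)}$. Let $\xi\in CH_3(F\times X)$ be the sum of the closures of these
zero-cycles. Applying localization again, we get
$$m\Delta_X=z\times X+\xi\circ V+\Gamma',$$
where $\Gamma'$ is supported on $X\times S$, with $S\subset X$ closed of dimension at
most $2$.

Spread out this relation and restrict it to a very general complex fibre
$X_b$. The term $z\times X$ acts as zero on $H^4(X_b,\Q)$. The image of
$\Gamma'_*$ lies in the span of the classes of the $2$-dimensional components
of $S_b$. This span is contained in $\Q h^2$, because $B\to\A$ is dominant and a
very general cubic fourfold has no other Hodge classes in degree $4$. So $\xi$ has
multiplier $m$, and $m$ is even by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmformal}]
The set $\mathcal M$ consists of the cubic monomials outside the Jacobian ideal
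of $f_0$. Hence the morphism
\begin{equation}\label{versal}
\Spec\C[t_\mu]\times GL_6\to\A,\qquad
(t,\gamma)\mapsto\Big(f_0+\sum t_\mu\mu\Big)\circ\gamma,
\end{equation}
is smooth at $(0,1)$. In particular $X$ is smooth. By Lemma~\ref{lines} and
Hensel's lemma, $X$ contains a $K$-line.

Let us prove (i). The line yields a dominant rational map of degree $2$ from
$\PP^4_K$ to $X$, so that $2(\delta-x)=0$ (see \cite{ACTP17}). It now suffices
to show that $m$ is even whenever $m\delta$ comes from $CH_0(X)$. Indeed this
gives $\delta-x\neq0$; and if $X$ is retract rational over an extension of $K$
of degree $m$, then $m(\delta-x)=0$ by a norm argument.

Suppose then that $m\Delta_X=z\times X+\Gamma$, with $\Gamma$ supported on
$X\times Y$ as above. There are a finitely generated $\C[t_\mu]$-subalgebra
$A_0\subset R$ and a nonzero $s\in A_0$ such that $A_0[1/s]$ is smooth over $\C$
and the relation extends over $A_0[1/s]$, with the cubic smooth and $Y$ a
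relative divisor. By the desingularization theorem \cite{Po86}, the inclusion
$A_0\to R$ factors through a smooth $\C[t_\mu]$-algebra $A_1$. We may take
$\Spec A_1$ connected. It has a point $o_1$ above $t=0$, namely the image of the
closed point of $\Spec R$, and $s\neq0$ in $A_1$. Pull the relation back along
the morphism of smooth varieties $\Spec A_1[1/s]\to\Spec A_0[1/s]$. We find that
$m\delta$ is constant for the cubic over the field of fractions of $A_1$. By
(\ref{versal}), a neighbourhood $B$ of $(o_1,1)$ in $\Spec A_1\times GL_6$
satisfies the hypothesis of Theorem~\ref{thmfamily}. Thus $m$ is even.

Let us prove (ii), by the deformation argument of Koll\'ar \cite{Ko04}. Let
$\Omega\subset\PP^8$ be the open set where at most one of the coordinates
$a_{ij}$, $1\leq i,j\leq3$, vanishes. The formulas
$$x_i=a_{i1}a_{i2}a_{i3},\qquad y_j=a_{1j}a_{2j}a_{3j}$$
define a morphism $\pi:\Omega\to X_0^{sm}$. It restricts to a smooth surjective
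homomorphism on the open tori. This homomorphism has a section: normalize
$x_1=1$ and set
$$a_{ij}=1,\quad a_{i3}=x_i,\quad a_{3j}=y_j\quad(i,j\leq2),\qquad
a_{33}=x_3/(y_1y_2).$$
Let $\kappa=\C(X_0)$. Lift the generic point of $X_0$ to a $\kappa$-point of the
torus of $\PP^8$, and join this lift to a general complex point $w$ by a line. The
line lies in $\Omega_\kappa$. Composing with $\pi$, we get a morphism
$c:\PP^1_\kappa\to X^{sm}_{0,\kappa}$ which sends $0$ to the generic point and
$\infty$ to $\pi(w)$. The bundle $c^*T_{X_0^{sm}}$ is ample, since it receives a
generically surjective map from the restriction of $T_{\PP^8}$. Hence
$H^1(\PP^1_\kappa,c^*T_{X_0^{sm}}(-2))=0$.

Lift $\pi(w)$ to a point $x\in\cX_R(R)$. Let $\cO^h$ be the henselization in the
statement; its residue field is $\kappa$. The $\cO^h$-scheme of morphisms from
$\PP^1$ to the cubic which send $0$ to $\delta$ and $\infty$ to $x$ is smooth at
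$c$. It therefore has an $\cO^h$-point. So $\delta$ and $x$ are joined by a
rational curve over $L$, and $\delta-x=0$ in $CH_0(X_L)$.
\end{proof}

\begin{rema}
The smoothness of $\cF$ is used to define $\rho$, and that of
$\cX_T\setminus(W\times T)$ is used in Lemma~\ref{support}. Both can fail after a
finite cover of $B$ ramified at $o$. This is why the argument does not apply to
the geometric generic fibre. What it gives is a restriction on any such cover:
if the generic cubic fourfold acquires a decomposition of the diagonal over a
finite extension $E$ of $\C(\A)$, then every local degree above $f_0$ of the
normalization of $\A$ in $E$ is even. Indeed, a point of odd local degree yields a
factor of odd degree of $E\otimes_{\C(\A)}\C(B)$ for some \'etale neighbourhood
$B$ of $f_0$, and taking norms contradicts Theorem~\ref{thmfamily}\,(ii).
\end{rema}

\begin{thebibliography}{BBPZ26}

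\bibitem[ACTP17]{ACTP17} A.~Auel, J.-L.~Colliot-Th\'el\`ene and R.~Parimala,
\emph{Universal unramified cohomology of cubic fourfolds containing a plane},
in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser,
2017, 29--55.

\bibitem[BD85]{BD85} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites
d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris S\'er. I
{\bf 301} (1985), 703--706.

\bibitem[BBPZ26]{BBPZ26} C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and
Z.~Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.

\bibitem[CL17]{CL17} A.~Chatzistamatiou and M.~Levine, \emph{Torsion orders of
complete intersections}, Algebra Number Theory {\bf 11} (2017), 1779--1835.

\bibitem[CG97]{CG97} N.~Chriss and V.~Ginzburg, \emph{Representation theory and
complex geometry}, Birkh\"auser, 1997.

\bibitem[CTP16]{CTP16} J.-L.~Colliot-Th\'el\`ene and A.~Pirutka,
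\emph{Hypersurfaces quartiques de dimension $3$ : non-rationalit\'e stable},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 49} (2016), 371--397.

\bibitem[CTP18]{CTP18} J.-L.~Colliot-Th\'el\`ene and A.~Pirutka,
\emph{Troisi\`eme groupe de cohomologie non ramifi\'ee d'un solide cubique sur un
corps de fonctions d'une variable}, \'Epijournal G\'eom. Alg\'ebrique {\bf 2}
(2018), Article 13.

\bibitem[CTS87]{CTS87} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La descente
sur les vari\'et\'es rationnelles, II}, Duke Math. J. {\bf 54} (1987), 375--492.

\bibitem[CH00]{CH00} A.~Corti and M.~Hanamura, \emph{Motivic decomposition and
intersection Chow groups, I}, Duke Math. J. {\bf 103} (2000), 459--522.

\bibitem[Di92]{Di92} A.~Dimca, \emph{Singularities and topology of
hypersurfaces}, Universitext, Springer, 1992.

\bibitem[EGFS25]{EGFS25} P.~Engel, O.~de Gaay Fortman and S.~Schreieder,
\emph{Matroids and the integral Hodge conjecture for abelian varieties},
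arXiv:2507.15704.

\bibitem[Fu98]{Fu98} W.~Fulton, \emph{Intersection theory}, second edition,
Springer, 1998.

\bibitem[Ho26]{Ho26} J.~Hotchkiss, \emph{The rationality problem for hypersurfaces
of degree at least five}, arXiv:2610.10509.

\bibitem[Ko04]{Ko04} J.~Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res.
Inst. Math. Sci. {\bf 40} (2004), 689--708.

\bibitem[Ma74]{Ma74} Yu.~I.~Manin, \emph{Cubic forms: algebra, geometry,
arithmetic}, North-Holland, 1974.

\bibitem[Po86]{Po86} D.~Popescu, \emph{General N\'eron desingularization and
approximation}, Nagoya Math. J. {\bf 104} (1986), 85--115.

\bibitem[Sh19]{Sh19} M.~Shen, \emph{Rationality, universal generation and the
integral Hodge conjecture}, Geom. Topol. {\bf 23} (2019), 2861--2898.

\bibitem[TZ26]{TZ26} Yu.~Tschinkel and Z.~Zhang, \emph{Universal torsors over
quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.

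\bibitem[Vo15]{Vo15} C.~Voisin, \emph{Unirational threefolds with no universal
codimension $2$ cycle}, Invent. Math. {\bf 201} (2015), 207--237.

\bibitem[Vo17]{Vo17} C.~Voisin, \emph{On the universal $CH_0$ group of cubic
hypersurfaces}, J. Eur. Math. Soc. {\bf 19} (2017), 1619--1653.

\end{thebibliography}

\end{document}
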